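\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{\large\textbf{On Kauta's criterion for semihereditary\\ crossed-product orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be the integral closure of a valuation ring $V$, of any rank, in a
finite Galois extension in which $V$ is unramified and defectless. Let $A_f$
be the crossed-product order given by a two-cocycle $f$ whose values are
non-zero elements of $S$, not necessarily units. Kauta proved that $A_f$ is
semihereditary exactly when no value of $f$ lies in the square of a maximal
ideal of $S$, and that if the maximal ideal of $V$ is not principal, this
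happens exactly when $A_f$ is Azumaya. We give a short proof that works
directly with dual bases of left ideals and uses no structure theory of
orders. It also shows that the condition on $f$ is necessary whatever the
ramification.
\end{abstract}

\section{Introduction}

For a ring $R$ we write $J(R)$ for the Jacobson radical and $U(R)$ for the
group of units. We say that $R$ is \textit{left semihereditary} when every
finitely generated left ideal is projective, and \textit{semihereditary} when
the same is true of right ideals as well. An \textit{Azumaya} algebra is a
central separable algebra.

Throughout, $V$ is a valuation ring of any rank with quotient field $F$,
$K/F$ is a finite Galois extension with group $G$, and $S$ is the integral
closure of $V$ in $K$. The letter $M$ always stands for a maximal ideal of
$S$. There are finitely many of these, $G$ permutes them, and the
localizations $S_M$ are the valuation rings of $K$ lying over $V$. If $V$ is
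unramified and defectless in $K$, then each $S_M$ has the same value group as
$V$ and has trivial inertia group. These facts can be found in \cite{E}.

Fix a normalized two-cocycle $f:G\times G\to S\setminus\{0\}$, and put
$$A=A_f=\bigoplus_{\sigma\in G}Sx_\sigma\ \subseteq\
\Sigma=\bigoplus_{\sigma\in G}Kx_\sigma,$$
where $x_1=1$, $x_\sigma k=\sigma(k)x_\sigma$ for $k\in K$, and
$x_\sigma x_\tau=f(\sigma,\tau)x_{\sigma\tau}$. Both rings are graded by $G$,
the elements of $Kx_\sigma$ being \textit{homogeneous of degree $\sigma$}. A
non-zero homogeneous element $y$ is invertible in $\Sigma$ and satisfies
$yS=Sy$. Finally, let
$H=\{\sigma\in G\mid f(\sigma,\sigma^{-1})\in U(S)\}$.

The study of these orders was begun by Haile \cite{H} over a discrete
valuation ring (DVR), and continued by Haile and Morandi \cite{HM}. For an
unramified DVR, Kauta \cite{K1} showed that $A_f$ is hereditary if and only
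if the values of $f$ are square-free; Wilson \cite{W} studied tamely ramified
DVRs. Kauta then settled the unramified and defectless case in arbitrary rank
\cite[Theorem 3.4]{K2}. His proof builds on the DVR case and uses
Henselization, a criterion for $A_f$ to be primary, and the theory of extremal
orders and Dubrovin valuation rings. His later paper \cite{K3} extends the
criterion to tamely ramified and defectless extensions. There he computes the
graded radical of $A_f$ and its left order, identifies the graded radical with
$J(A_f)$, and applies general results on semihereditary orders. Both papers
argue separately according as $J(V)$ is principal or not.

Our aim is a simpler proof of \cite[Theorem 3.4]{K2}, which is
Theorem~\ref{thm:main} below. Necessity of the condition on $f$ is read off
from a left ideal with two generators. For sufficiency, an element of trace
one reduces the question to graded left ideals, and for these we write down a
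dual basis. No radical or overorder of $A_f$ is considered, and a single
argument gives the criterion for all $V$. We use none of the results on $A_f$
in the papers just mentioned.

The devices involved have familiar sources. The induction in
Lemma~\ref{lem:graded} is Kaplansky's (see \cite[Chapter I, \S6]{CE}, and
\cite{ASS} for graded versions). The homogenization in that lemma is a form of
the usual passage from ungraded to graded modules \cite{NV}, and averaging with
an element of trace one is Maschke's device. What matters here is that the two
can be combined without inverting any $x_\sigma$.
Propositions~\ref{prop:nec} and~\ref{prop:suf} imitate the classical proof
that a domain is Pr\"ufer if and only if it is locally a valuation ring. The
chain in Proposition~\ref{prop:suf} is a relative of the totally ordered
graphs of $f$ in \cite{H}, \cite{W} and \cite[Proposition 2.10]{K3}.

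\section{Preliminaries}

We begin with two elementary facts about $S$.

\begin{lemma}\label{lem:square}
Let $0\neq c\in S$. Then $c\notin M^2$ if and only if $MS_M\subseteq cS_M$.
\end{lemma}

\begin{proof}
Put $\mathfrak m=MS_M$. The ring $S/M^2$ is local, so it coincides with
$S_M/\mathfrak m^2$, and $c\in M^2$ if and only if $c\in\mathfrak m^2$. If
$\mathfrak m\subseteq cS_M$, then $\mathfrak m^2\subseteq c\mathfrak m$, which
does not contain $c$. If instead there is an $m\in\mathfrak m\setminus cS_M$,
then $c/m\in\mathfrak m$ because $S_M$ is a valuation ring, so
$c\in\mathfrak m^2$.
\end{proof}

\begin{lemma}\label{lem:trace}
If $V$ is unramified and defectless in $K$, then $\sum_{g\in G}g(t)=1$ for
some $t\in S$.
\end{lemma}

\begin{proof}
Fix $M$. Since the inertia group of $S_M$ is trivial, the homomorphisms
$S\to S/M$, $s\mapsto g(s)+M$, for $g\in G$, are pairwise distinct. By
Dedekind's lemma on the independence of characters, their sum is not zero. So
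some $s\in S$ has its trace $v$ in $V\setminus M=U(V)$. Take $t=s/v$.
\end{proof}

The next lemma lets us restrict attention to homogeneous generators.

\begin{lemma}\label{lem:graded}
Suppose that $\sum_{g\in G}g(t)=1$ for some $t\in S$, and that every left
ideal of $A$ generated by finitely many homogeneous elements is projective.
Then $A$ is left semihereditary.
\end{lemma}

\begin{proof}
Let $E$ be the free left $A$-module with basis $\{e_h\mid h\in G\}$, graded
so that $Sx_\sigma e_h$ has degree $\sigma h$.

We first check that every finitely generated graded submodule $P$ of $E$ is
projective, by induction on the number of coordinates that do not vanish on
$P$. If there are none, then $P=0$. Otherwise project $P$ onto one of them.
The image $I$ is a left ideal with finitely many homogeneous generators, so it
is projective. Hence $P\cong I\oplus P'$, where $P'$ is the kernel. Now $P'$
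is graded, is finitely generated as a direct summand of $P$, and involves
fewer coordinates. So $P'$ is projective, and therefore so is $P$.

Now let $L=\sum_{i=1}^nAa_i$ be a left ideal, with
$a_i=\sum_\sigma a_{i\sigma}x_\sigma$ and $a_{i\sigma}\in S$. For $g\in G$,
the element
$$p_{ig}=\sum_{\sigma\in G}a_{i\sigma}x_\sigma e_{\sigma^{-1}g}$$
is homogeneous of degree $g$, so $P=\sum_{i,g}Ap_{ig}$ is projective. The
$A$-linear map $\varepsilon:E\to A$ sending every $e_h$ to $1$ sends $p_{ig}$
to $a_i$, and so maps $P$ onto $L$. Put $u=\sum_hh(t)e_h$. Then
$\varepsilon(u)=1$ and
$$a_iu=\sum_{\sigma,h}(\sigma h)(t)\,a_{i\sigma}x_\sigma e_h
=\sum_{g}g(t)\,p_{ig}\in P.$$
Thus $a\mapsto au$ maps $L$ into $P$ and is a section of
$\varepsilon:P\to L$. Therefore $L$ is projective.
\end{proof}

Two textbook facts will be needed, but only for the assertion about Azumaya
algebras.

\begin{enumerate}
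\item[(A)] Let $G$ be a finite group of automorphisms of a commutative ring
$S$, with fixed ring $V$. Suppose that for each $\sigma\neq1$ and each maximal
ideal $M$ there is an $s\in S$ with $\sigma(s)-s\notin M$; that is, $S/V$ is a
Galois extension of rings \cite[Theorem 1.3]{CHR}. Then every crossed product
of $S$ by $G$ with cocycle values in $U(S)$ is Azumaya over $V$
\cite[Appendix]{AG}.
\item[(B)] An Azumaya $V$-algebra is a finitely generated $V$-module, and a
module over it is projective whenever it is projective over $V$
\cite[Chapter II]{DI}.
\end{enumerate}

\section{The Main Results}

We prove the two directions of the criterion in turn. The first needs no
hypothesis on the ramification of $V$ in $K$.

\begin{proposition}\label{prop:nec}
If $A$ is left semihereditary, then $f(\sigma^{-1},\sigma)\notin M^2$ for all
$\sigma\in G$ and all $M$.
\end{proposition}

\begin{proof}
Put $c=f(\sigma^{-1},\sigma)$ and let $m\in M$. By Lemma~\ref{lem:square}, it
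is enough to show that $m\in cS_M$. The left ideal $I=Am+Ax_\sigma$ is
projective, so there are $A$-linear maps $\varphi,\psi:I\to A$ with
$$a=\varphi(a)m+\psi(a)x_\sigma\qquad(a\in I).$$
Let $r\in S$ be the coefficient of $x_1$ in $\varphi(m)$, and let $s\in S$ be
the coefficient of $x_{\sigma^{-1}}$ in $\psi(m)$. Taking $a=m$ and comparing
coefficients of $x_1$ gives
$$(1-r)m=sc.$$
Applying $\varphi$ to $x_\sigma m=\sigma(m)x_\sigma$ gives
$x_\sigma\varphi(m)=\sigma(m)\varphi(x_\sigma)$, and comparing coefficients of
$x_\sigma$ here gives $\sigma(r)\in\sigma(m)S$. Hence $r\in mS\subseteq M$.
So $1-r$ is a unit of $S_M$, and $m\in cS_M$.
\end{proof}

\begin{proposition}\label{prop:suf}
Suppose that $f(\sigma^{-1},\sigma)\notin M^2$ for all $\sigma\in G$ and all
$M$. Then every left ideal $I=\sum_{i=1}^nAy_i$ with non-zero homogeneous
generators $y_i$ is projective.
\end{proposition}

\begin{proof}
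Fix $M$. We claim that the $(A,S_M)$-subbimodules $Ay_iS_M$ of $\Sigma$ form a
chain. Let $y$ and $z$ be two of the generators, and write $z=x_\sigma yk$
with $\sigma\in G$ and $0\neq k\in K$. If $k\in S_M$, then $z\in AyS_M$.
Otherwise $k^{-1}\in MS_M$. We have
$$x_{\sigma^{-1}}z=f(\sigma^{-1},\sigma)yk=yck,$$
where $c=y^{-1}f(\sigma^{-1},\sigma)y$ is a Galois conjugate of
$f(\sigma^{-1},\sigma)$. Since $G$ permutes the maximal ideals, $c\notin M^2$.
So $k^{-1}\in cS_M$ by Lemma~\ref{lem:square}, and
$y=x_{\sigma^{-1}}z(ck)^{-1}\in AzS_M$. This proves the claim.

Let $y_M$ be a generator that gives the largest member of the chain. Every
$y_i$ lies in $Ay_MS_M$, so on clearing denominators we find
$s_M\in S\setminus M$ with
$$Is_M\subseteq Ay_MS=Ay_M.$$
As $M$ varies, the $s_M$ generate the unit ideal of $S$; say
$\sum_Ms_Mr_M=1$ with $r_M\in S$. Then $\varphi_M(a)=as_Mr_My_M^{-1}$ defines
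an $A$-linear map $I\to A$, and $a=\sum_M\varphi_M(a)y_M$ for all $a\in I$.
By the dual basis lemma, $I$ is projective.
\end{proof}

Putting the pieces together gives Kauta's theorem.

\begin{theorem}\label{thm:main}
Let $V$ be unramified and defectless in $K$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $A_f$ is semihereditary;
\item $f(\sigma,\tau)\notin M^2$ for all $\sigma,\tau\in G$ and all $M$;
\item $f(\sigma,\sigma^{-1})\notin M^2$ for all $\sigma\in G$ and all $M$.
\end{enumerate}
\item If $J(V)$ is not principal, these conditions hold if and only if
$H=G$, and also if and only if $A_f$ is Azumaya over $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The cocycle identity gives
\begin{equation}\label{eq:div}
f(\sigma,\sigma^{-1})=\sigma\bigl(f(\sigma^{-1},\sigma\tau)\bigr)f(\sigma,\tau),
\end{equation}
so (b) and (c) are equivalent. Proposition~\ref{prop:nec} shows that (a)
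implies (c). If (c) holds, then $A_f$ is left semihereditary by
Proposition~\ref{prop:suf} and Lemmas~\ref{lem:trace} and~\ref{lem:graded}.
The opposite ring of $A_f$, with basis $x'_\sigma=x_{\sigma^{-1}}$, is the
order $A_{f'}$ for the cocycle
$f'(\sigma,\tau)=(\sigma\tau)\bigl(f(\tau^{-1},\sigma^{-1})\bigr)$. Since
$f'(\sigma,\sigma^{-1})=f(\sigma,\sigma^{-1})$, it is left semihereditary too.
Thus (c) implies (a).

(2) If some $c$ lay in $M\setminus M^2$, then $MS_M=cS_M$ by
Lemma~\ref{lem:square}. The common value group of $S_M$ and $V$ would then
have a least positive element, making $J(V)$ principal. Hence $M=M^2$ for all
$M$, and (c) says exactly that $H=G$.

If $H=G$, then all values of $f$ are units by \eqref{eq:div}. The inertia
groups being trivial, (A) shows that $A_f$ is Azumaya over $V$. Conversely,
let $A_f$ be Azumaya over $V$. A finitely generated one-sided ideal is then a
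finitely generated torsion-free $V$-module, hence $V$-free, hence projective
over $A_f$ by (B). So (a) holds.
\end{proof}

\begin{remark}
In part (1), the hypothesis on $V$ served only to produce an element of trace
one. The proof of Lemma~\ref{lem:trace} produces one whenever the order $d$ of
the inertia group is non-zero in $S/M$, since the trace modulo $M$ is $d$
times a sum of distinct characters. This is the tamely ramified and defectless
case, so the same proof gives the extension of the criterion found in
\cite{K3}.
\end{remark}

We close with a consequence of the generality of Proposition~\ref{prop:nec}.
In \cite[Remark 2.11]{K3}, Kauta asks whether $A_f$ can be semihereditary
while the preorder on $G$ defined by
$$\sigma\leq_M\tau\iff f(\sigma,\sigma^{-1}\tau)\notin M$$
fails to be total for some $M$. It cannot.

\begin{corollary}
With no assumption on ramification or defect, if $A_f$ is semihereditary then
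$\leq_M$ is total for every $M$.
\end{corollary}

\begin{proof}
We argue as in \cite[Proposition 2.10]{K3}. With $\gamma=\sigma^{-1}\tau$, the
cocycle identity gives
$f(\sigma,\sigma^{-1}\tau)f(\tau,\tau^{-1}\sigma)
=\sigma\bigl(f(\gamma,\gamma^{-1})\bigr)$.
By Proposition~\ref{prop:nec} the right side is not in $M^2$, so one of the
factors on the left is not in $M$.
\end{proof}

\end{document}
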